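\documentclass[12pt]{amsart}
\usepackage{times,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CA}{\mathcal A}
\newcommand{\oD}{\overline D}

\begin{document}

\title{Short Proofs for Mean Convex Hulls and Generic Uniqueness of Least Area Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskunuzer proved that the least area disks spanning a curve in the boundary of a mean convex domain lie in a canonical region bounded by two of them. We give a proof in which the curve is never perturbed: the two disks are the first and the last ones met by a path going around the curve. We also give a short proof of his theorem that, for a $C^3$ mean convex domain in $\BR^3$, the least area disk is unique for an open dense set of curves. It replaces the Sard--Smale theorem by the minimization of a function on an interval.
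\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a simple closed curve in the boundary of a mean convex domain $\Omega$. By the work of Morrey \cite{Mo} and of Meeks and Yau \cite{MY1}, \cite{MY2}, if $\Gamma$ is nullhomotopic in $\Omega$, then it bounds least area disks in $\Omega$, and they are embedded with disjoint interiors. Coskunuzer \cite{Co1} showed that two of these disks enclose all the others, and named the region between them the \emph{mean convex hull}. He also showed that most smooth curves bound only one such disk.

We give new proofs of these two theorems. The first is the main theorem of \cite{Co1}, where it has the same number.

\medskip
\noindent\textbf{Theorem 3.2.}
Let $\Omega$ be a mean convex domain in a Riemannian $3$-manifold, and let $\Gamma\subset\partial\Omega$ be a simple closed curve, nullhomotopic in $\Omega$. Then $\Gamma$ bounds uniquely determined extremal least area disks $\Sigma^+$ and $\Sigma^-$ in $\Omega$. If they coincide, there is no other least area disk. Otherwise $\Sigma^+\cup\Sigma^-$ is an embedded sphere. Whenever this sphere bounds a region $N\subset\Omega$, as it does if $H_2(\Omega;\BZ)=0$ or $\pi_2(\Omega)=0$, the region is unique and contains every least area disk in $\Omega$ spanning $\Gamma$.
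\medskip

No regularity of $\Gamma$ is assumed. That $\Gamma$ is nullhomotopic and that the sphere bounds are both taken for granted in \cite{Co1}, and the statement there fails without them (Remark 3.1).

The proof in \cite{Co1}, repeated in \cite{Co2}, solves the Plateau problem for curves approaching $\Gamma$ from each side. It passes to a limit by the compactness theorem of Hass and Scott \cite{HS}, shows that the limiting collection of disks is a single disk, and then shows that this disk does not depend on the choices. None of these steps occurs here. We observe that the union of the least area disks of $\Gamma$ itself is closed, so a path around $\Gamma$ has a first point in it. The disk through that point is extremal.

The second result is Theorem 5.10 of \cite{Co1}.

\medskip
\noindent\textbf{Theorem 4.4.}
Let $\Omega\subset\BR^3$ be a mean convex domain with $C^3$ boundary. Let $A$ be the space of $C^3$ embeddings $S^1\to\partial\Omega$ that are nullhomotopic in $\Omega$, with the $C^3$ topology. Then $A$ has an open dense subset whose members each bound exactly one least area disk in $\Omega$.
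\medskip

The original proof uses the Banach manifold of minimal disks \cite{TT}, the Sard--Smale theorem, and foliations by least area disks. We instead slide the curve through a family $\Gamma_t$ and choose $t$ to minimize the least area plus a large multiple of $t^2$. At that parameter the first variation gives uniqueness, and the second variation makes uniqueness persist nearby.

Section 2 contains the classical background. Sections 3 and 4 prove the two theorems and are independent of each other. Section 5 discusses earlier work.

\section{Preliminaries}

\begin{defn}
A \emph{region} is a compact set which is the closure of its interior. A \emph{mean convex domain} is a connected region $\Omega$ in a Riemannian $3$-manifold, bounded by a nonempty piecewise smooth surface whose faces have nonnegative mean curvature for the inward normal and meet at interior angles in $(0,\pi)$. Piecewise smoothness is meant as in \cite{MY2}; in particular $\Omega$ is a Lipschitz manifold with boundary.
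\end{defn}

Let $D$ be the open unit disk, and let $\Gamma\subset\partial\Omega$ be a simple closed curve, nullhomotopic in $\Omega$. We regard $\Omega$ as isometrically embedded in a Euclidean space. Let $\CC(\Gamma)$ be the set of maps in $W^{1,2}(D,\Omega)$ whose trace is a continuous, weakly monotone parametrization of $\Gamma$. This set is nonempty. (If $\Gamma$ is not rectifiable, start with a conformal parametrization of an annulus in $\partial\Omega$ adjacent to $\Gamma$.)

\begin{defn}
Let $a(\Gamma)$ be the infimum of the energy $E(f)=\frac12\int_D|\nabla f|^2$ over $\CC(\Gamma)$. A \emph{solution} is a map attaining it, and a \emph{least area disk} is the image of a solution.
\end{defn}

Thus, as in \cite{Co1}, the competing disks lie in $\Omega$. We quote two classical results.

\begin{lem}[{\cite{Mo}; see also \cite[Theorem 1.4 and Section 11]{LW}}]\label{morrey}
Solutions exist. They are exactly the weakly conformal maps of least area in $\CC(\Gamma)$, and they are continuous on $\oD$.
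\end{lem}

\begin{lem}[\cite{MY1}, \cite{MY2}]\label{my}
Every solution is injective on $\oD$, and is a smooth minimal immersion on $D$. Two distinct least area disks spanning $\Gamma$ meet only in $\Gamma$.
\end{lem}

Call a solution \emph{normalized} if it sends three fixed points of $\partial D$ to three fixed points of $\Gamma$. Every least area disk is the image of a normalized solution. The next fact is a standard by-product of the direct method, and we include the proof.

\begin{lem}\label{compact}
The normalized solutions form a compact subset of $C^0(\oD,\Omega)$.
\end{lem}

\begin{proof}
Let $f_n$ be normalized solutions and let $\epsilon>0$. The Courant--Lebesgue lemma, with the three point condition, gives $\delta>0$ such that for all $n$ and all $z\in\oD$, some set $G=D\cap B_r(z)$ with $\delta<r<\epsilon$ satisfies $\operatorname{diam}f_n(\partial G)<\epsilon$. In particular the boundary values are equicontinuous, so a subsequence converges weakly in $W^{1,2}$ to some $f\in\CC(\Gamma)$. Since $a(\Gamma)\le E(f)\le\lim E(f_n)=a(\Gamma)$, the map $f$ is a solution and the convergence is strong.

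Hence the area of $f_n(G)$ tends to $0$ with $\epsilon$, uniformly in $n$ and $z$. By the monotonicity formula, this area is at least $c\rho^2$ if $f_n(G)$ has a point at distance $\rho$ from $f_n(\partial G)$, where $c=c(\Omega)>0$. So the diameter of $f_n(G)$ also tends to $0$ uniformly. The $f_n$ are therefore equicontinuous, and converge uniformly to $f$.
\end{proof}

\section{Mean Convex Hulls}

In this section $\Gamma$ is fixed, and ``disk'' means a least area disk spanning $\Gamma$. We first say what it means for one disk to be above another. If $\Omega$ is a ball and the disks are properly embedded, this is the evident notion. In general we add a collar, since a disk may lie in $\partial\Omega$, and we pass to the universal cover, since a disk may fail to separate.

Attach $\partial\Omega\times[0,\infty)$ to $\Omega$, let $Y$ be the universal cover of the resulting open manifold, and fix a lift $C\subset Y$ of the annulus $\Gamma\times[0,\infty)$. Each disk $\Sigma$ has a unique lift with boundary $\partial C$. Write $\Sigma_\circ$ for this lift with its boundary removed. By Lemma \ref{my}, the sets $\Sigma_\circ$ are pairwise disjoint, and
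\[
P_\Sigma=C\cup\Sigma_\circ
\]
is a properly embedded topological plane. By the Jordan--Brouwer theorem in the simply connected manifold $Y$, its complement has exactly two components, each with frontier $P_\Sigma$. Choose a small ball over the open collar that is cut in two by $C$, and points $p^+,p^-$ in the two halves. The ball misses every $\Sigma_\circ$, so $p^+$ and $p^-$ are on opposite sides of every $P_\Sigma$. Let $Y^\pm_\Sigma$ be the side containing $p^\pm$.

\begin{defn}
A disk $\Sigma'$ is \emph{above} $\Sigma$ if $\Sigma'_\circ\subset Y^+_\Sigma$, and \emph{below} $\Sigma$ if $\Sigma'_\circ\subset Y^-_\Sigma$. A disk is \emph{extremal} if it is above all the other disks, or below all of them.
\end{defn}

If $\Sigma'\ne\Sigma$, exactly one of the two relations holds, because $\Sigma'_\circ$ is connected. If $\Sigma'$ is above $\Sigma$, then $\Sigma$ is below $\Sigma'$, because the connected set $Y^-_\Sigma\cup\Sigma_\circ$ contains $p^-$ and misses $P_{\Sigma'}$. The converse holds by symmetry. Other choices of $C$ and $p^\pm$ can only interchange the words above and below.

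\begin{lem}\label{extremal}
Exactly one disk $\Sigma^+$ is above all the others, and exactly one disk $\Sigma^-$ is below all the others.
\end{lem}

\begin{proof}
If solutions converge uniformly, so do their lifts with boundary $\partial C$. By Lemma \ref{compact}, the union $K$ of all the lifted disks is therefore compact.

For any disk $\Sigma$, the open set $Y-C=Y_\Sigma^+\cup\Sigma_\circ\cup Y_\Sigma^-$ is connected. Take a path in it from $p^+$ to $p^-$. The path meets $K$. Let $x$ be its first point in $K$, and let $\Sigma^+$ be the disk with $x\in\Sigma^+_\circ$. The part of the path from $p^+$ to $x$, together with $\Sigma^+_\circ$, is a connected set that contains $p^+$ and misses $P_\Sigma$ for every $\Sigma\neq\Sigma^+$. So $\Sigma^+$ is above every other disk.

The last point of the path in $K$ gives $\Sigma^-$ in the same way. Both are unique, because two disks cannot each be above, or each be below, the other.
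\end{proof}

\begin{thm}\label{hull}
Let $\Omega$ be a mean convex domain in a Riemannian $3$-manifold, and let $\Gamma\subset\partial\Omega$ be a simple closed curve, nullhomotopic in $\Omega$. Then $\Gamma$ bounds uniquely determined extremal least area disks $\Sigma^+$ and $\Sigma^-$ in $\Omega$. If they coincide, there is no other least area disk. Otherwise $\Sigma^+\cup\Sigma^-$ is an embedded sphere. Whenever this sphere bounds a region $N\subset\Omega$, as it does if $H_2(\Omega;\BZ)=0$ or $\pi_2(\Omega)=0$, the region is unique and contains every least area disk in $\Omega$ spanning $\Gamma$.
\end{thm}

\begin{proof}
Take $\Sigma^\pm$ from Lemma \ref{extremal}. If $\Sigma$ is any other disk, then $\Sigma^+_\circ$ and $\Sigma^-_\circ$ are on opposite sides of $P_\Sigma$. So there is no other disk when $\Sigma^+=\Sigma^-$.

Otherwise $S=\Sigma^+\cup\Sigma^-$ is an embedded sphere, by Lemma \ref{my}. It bounds a region in $\Omega$ if it is nullhomologous, and it bounds at most one since $\partial\Omega\ne\emptyset$. Suppose $S=\partial N$, and let $\Sigma$ be a third disk. The lifted sphere $\Sigma^+_\circ\cup\partial C\cup\Sigma^-_\circ$ is a boundary component of the preimage of $N$ in $Y$, so it lies in the closure of one component $W$ of the preimage of $\operatorname{int}N$. Then $W$ has points on both sides of $P_\Sigma$, and hence meets $P_\Sigma$. It misses $C$, since it lies over $\operatorname{int}\Omega$. So $\Sigma$ meets $\operatorname{int}N$. As $\Sigma-\Gamma$ is connected and disjoint from $\partial N$, we get $\Sigma\subset N$.
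\end{proof}

\begin{rmk}
The disks constructed in \cite{Co1} are shown there to be extremal, so they are our $\Sigma^\pm$, and $N$ is the mean convex hull. It depends only on $\Gamma$ and $\Omega$. Its two faces are minimal, and since $N\subset\Omega$, their angle along $\Gamma$ is at most $\pi$ wherever it is defined.

Neither proviso in the theorem can be dropped. If $\Gamma$ is not nullhomotopic, it bounds no disk. If $\Omega=S^2\times[0,1]$ with the product metric and $\Gamma$ is an equator of $S^2\times\{0\}$, the least area disks are the two hemispheres, and their union bounds no region in $\Omega$. Accordingly, the later version \cite[Lemma 3.1]{Co2} assumes that $\Gamma$ is nullhomotopic and that $H_2(\Omega;\BZ)=0$.
\end{rmk}

\section{Generic Uniqueness}

Now let $\Omega\subset\BR^3$ have $C^3$ boundary, and let $A$ be as in the introduction. It is a union of components of the space of all $C^3$ embeddings $S^1\to\partial\Omega$; curves in the other components bound no disk in $\Omega$. We use the same letter for an embedding and its image. The least area $a$ is continuous on $A$, because nearby curves are joined by a homotopy of small area in $\partial\Omega$.

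Let $A'$ be the interior of the set of curves in $A$ that bound exactly one least area disk. We must show that $A'$ is dense. We begin with classical boundary regularity.

\begin{lem}\label{reg}
Let $\Gamma\in A$.
\begin{enumerate}
\item Solutions for $\Gamma$ are $C^2$ on $\oD$. If $\Gamma_n\to\Gamma$ in $A$, and $f_n$ is a solution for $\Gamma_n$ agreeing with $\Gamma_n$ at three fixed points of $S^1$, then a subsequence converges in $C^2(\oD)$ to a solution for $\Gamma$.
\item A solution $f$ for $\Gamma$ either maps into $\partial\Omega$, or is a $C^2$ embedding of $\oD$ that meets $\partial\Omega$ transversally and only along $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Conformal harmonic disks with $C^3$ boundary curves and a three point condition satisfy an a priori bound in $C^{2,1/2}(\oD)$, locally uniform in the curve \cite{Ni}, \cite[Chapter 2]{DHT}. This gives (1), the limit being a solution because $a$ is continuous.

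Part (2) is in \cite{MY2}, and we recall the reason. If $d$ is the distance to $\partial\Omega$, mean convexity gives $\Delta(d\circ f)\le \mathrm{const}\cdot|\nabla(d\circ f)|^2$ where $d\circ f$ is small. By the strong maximum principle and Hopf's lemma, $d\circ f$ either vanishes identically, or is positive in $D$ with nonzero normal derivative on $\partial D$. As $f$ is conformal and injective, (2) follows.
\end{proof}

By Whitney's theorem, $\Omega$ has a $C^\infty$ structure compatible with its $C^3$ structure. A \emph{field} will mean a vector field on $\Omega$ that is smooth in this structure and tangent to $\partial\Omega$. Its flow preserves $\Omega$ and is jointly $C^3$. Every $\Gamma\in A$ is two-sided in $\partial\Omega$, so some field $V$ is nowhere tangent to it. The flow of $V$ moves $\Gamma$ along a continuous path $\Gamma_t$ in $A$, and $V$ is nowhere tangent to any $\Gamma_t$.

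We first dispose of disks contained in the boundary.

\begin{lem}\label{flat}
If $\Gamma$ bounds a least area disk $\Sigma\subset\partial\Omega$, then $\Gamma$ is in the closure of $A'$.
\end{lem}

\begin{proof}
The curves $\beta\in A$ contained in $\Sigma-\Gamma$ form an open set with $\Gamma$ in its closure. Such a curve bounds a subdisk $\Sigma_\beta\subset\Sigma$. Let $T$ be any least area disk spanning $\beta$. Then $(\Sigma-\Sigma_\beta)\cup T$ spans $\Gamma$ and has area at most $a(\Gamma)$. If $T$ were transverse to $\partial\Omega$, this disk would have a crease along $\beta$, and pushing the crease into $\Omega$ would lower the area to first order. So $T\subset\partial\Omega$. Then $T=\Sigma_\beta$, for otherwise $T\cup\Sigma_\beta$ would be a closed minimal surface in $\BR^3$.
\end{proof}

The main step is that uniqueness holds, and persists, wherever a parabola touches the graph of $a(\Gamma_t)$ from below.

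\begin{lem}\label{parabola}
Suppose that $a(\Gamma_t)\ge q(t)$ for small $|t|$, with equality at $t=0$, where $q$ is a quadratic polynomial. If no least area disk spanning $\Gamma$ lies in $\partial\Omega$, then $\Gamma\in A'$.
\end{lem}

\begin{proof}
Let $f$ be any solution for $\Gamma$, with image $\Sigma$. By Lemma \ref{reg}, $V$ is transverse to $\Sigma$ near $\Gamma$. Patching $V$ with an approximate normal of $\Sigma$ pointing to the same side, we get a field that equals $V$ on $\partial\Omega$ and is transverse to all of $\Sigma$. Let $\psi_z$ be its flow. Then $\Phi(x,z)=\psi_z(f(x))$ identifies $\oD\times(-\delta,\delta)$ with a neighborhood of $\Sigma$ in $\Omega$, for some $\delta>0$. In these coordinates, the graph of a small function $u\in C^1(\oD)$ has area
\[
\CA(u)=\int_D F(x,u,\nabla u),\qquad
F(x,z,p)=|(\Phi_{x_1}+p_1\Phi_z)\times(\Phi_{x_2}+p_2\Phi_z)|.
\]
The matrix $F_{pp}$ is positive definite. Since $\psi$ is $C^3$ and $f$ is $C^2$, the derivatives $F_{pp}$ and $F_{pz}$ are $C^1$, and $F_{zz}$ is continuous. If $u$ equals a constant $t$ on $\partial D$, its graph spans $\Gamma_t$. Hence
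\begin{equation}\label{touch}
\CA(u)\ge q(t)\quad\text{when } u|_{\partial D}\equiv t,\qquad\text{and}\qquad \CA(0)=q(0).
\end{equation}

\medskip
\noindent\textbf{Claim 1:} $\Sigma$ is the only least area disk spanning $\Gamma$.

Let $V^\perp\ne0$ be the component of $V$ normal to $\Gamma$, and let $\theta:\Gamma\to(0,\pi)$ be its angle with the inward conormal of $\Sigma$. Taking $u\equiv t$ in \eqref{touch}, the first variation formula gives
\[
q'(0)=-\int_\Gamma |V^\perp|\cos\theta .
\]
The angle $\theta'$ of a second least area disk would satisfy the same identity, so $\theta=\theta'$ at some point of $\Gamma$. The two disks would be tangent there, with the same conormal. Their interiors are disjoint by Lemma \ref{my}, so this contradicts Hopf's boundary point lemma.

\medskip
\noindent\textbf{Claim 2:} The second variation $Q$ of $\CA$ at $0$ satisfies $Q(v)\ge\kappa\|v\|_{H^1}^2$ on $H^1_0(D)$, for some $\kappa>0$.

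We have $Q(v)=\int_D (g^{ij}v_iv_j+2b^ivv_i+cv^2)$, where $(g^{ij})$ is positive definite, $g^{ij}$ and $b^i$ are $C^1$, and $c$ is continuous. By \eqref{touch} and density,
\begin{equation}\label{second}
Q(v+t)\ge q''(0)\,t^2\qquad\text{for all } v\in H^1_0(D),\ t\in\BR .
\end{equation}
So the first Dirichlet eigenvalue of $Q$ is nonnegative. By G\aa rding's inequality it suffices to show that it is not zero. If it is zero, let $w>0$ be a first eigenfunction. Then $w\in W^{2,p}(D)\subset C^1(\oD)$ for $p>2$, and its derivative along the outward normal $\nu$ is negative by Hopf's lemma (see \cite[Chapters 3, 8, 9]{GT}). Integration by parts gives
\[
Q(w,1)=\int_{\partial D}g^{ij}w_i\nu_j<0 .
\]
Since $Q(w)=0$, we get $Q(w+t)=2t\,Q(w,1)+t^2Q(1)$, which violates \eqref{second} for small $t>0$.

\medskip
\noindent\textbf{Claim 3:} Every curve near $\Gamma$ bounds only one least area disk.

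Suppose that $\Gamma^n\to\Gamma$ in $A$, and that each $\Gamma^n$ bounds two distinct least area disks. By Lemma \ref{reg} and Claim 1, after passing to a subsequence, both converge to $\Sigma$ in $C^2$. For large $n$ they are therefore the graphs of functions $u_n\neq u_n'$ on $\oD$, which have the same boundary values and tend to $0$ in $C^1$. The second derivatives of $F$ in $(z,p)$ are continuous, so Claim 2 holds, with $\kappa/2$, for the second variation at every function that is small in $C^1$. Thus $\CA$ is strictly convex on the segment from $u_n$ to $u_n'$. The graph of $(u_n+u_n')/2$ then spans $\Gamma^n$ and has area less than $a(\Gamma^n)$, which is impossible.
\end{proof}

\begin{thm}
Let $\Omega\subset\BR^3$ be a mean convex domain with $C^3$ boundary. Let $A$ be the space of $C^3$ embeddings $S^1\to\partial\Omega$ that are nullhomotopic in $\Omega$, with the $C^3$ topology. Then $A$ has an open dense subset whose members each bound exactly one least area disk in $\Omega$.
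\end{thm}

\begin{proof}
Let $\Gamma\in A$ and $\epsilon>0$, and choose $L>a(\Gamma)/\epsilon^2$. The continuous function $a(\Gamma_t)+Lt^2$ is larger at $\pm\epsilon$ than at $0$, so its minimum on $[-\epsilon,\epsilon]$ is attained at an interior point $s$. For small $|t|$ we then have
\[
a(\Gamma_{s+t})\ge a(\Gamma_s)+Ls^2-L(s+t)^2 .
\]
By Lemma \ref{flat} or Lemma \ref{parabola}, $\Gamma_s$ is in the closure of the open set $A'$. Letting $\epsilon\to0$, so is $\Gamma$.
\end{proof}

\section{Concluding Remarks}

Both theorems are Coskunuzer's, and only the proofs are offered as new. The paper \cite{Co1} also has analogues of Theorem \ref{hull} for minimal planes in hyperbolic space and for quasi-Fuchsian manifolds, which we have not treated. Related results on outermost minimal disks are due to Meeks and Yau \cite{MY2}, Lin \cite{Li} and White \cite{Wh}, and we use none of them. The one deep input that Section 3 shares with \cite{Co1} is the theory of Morrey and Meeks--Yau in Lemmas \ref{morrey} and \ref{my}, which is needed even to speak of the region between two disks. We do not need the disjointness of disks with different boundaries.

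Obtaining an extreme member of an ordered family of minimal surfaces from compactness is a familiar idea; see for example \cite{MMP}. A path crossing the disks appears in \cite{Co2}, where it measures the thickness of hulls that have already been constructed. Here the path constructs the hull.

For curves free to move in $\BR^3$, generic uniqueness goes back to Tromba \cite{Tr} and Morgan \cite{Mg}. Claim 1 is in the spirit of Morgan's use of the tangent planes along the boundary to determine a minimizer. For curves in a mean convex boundary, \cite{Co2} and \cite{CE} prove density of uniqueness in the $C^0$ topology by topological arguments, which do not produce an open set. The device of touching a minimum value function from below by a smooth function is borrowed from sub-Riemannian geometry. Rifford and Tr\'elat \cite{RT} used it there to obtain unique minimizing geodesics, and it is the first step in Agrachev's theorem \cite{Ag} that the distance is smooth on an open dense set. In our setting one parameter suffices, because distinct disks do not cross and a first eigenfunction does not change sign.

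\end{document}
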